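\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\cg}{\mathfrak c}
\newcommand{\hg}{\mathfrak h}
\newcommand{\kg}{\mathfrak k}
\newcommand{\xg}{\mathfrak x}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Uc}{\mathcal U}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
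\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Degree bounds and an orbit criterion for synthesis]{Optimal degree bounds and an orbit criterion for spectral synthesis on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of a simply connected nilpotent Lie group $G$, with coadjoint orbit of dimension $2d$. We describe the smallest primary ideal $j(\pi)$ of $L^1(G)$ by explicit moment conditions of degree at most $d^2/2$. It follows that $(\ker\pi)^{\lfloor d^2/2\rfloor+1}$ is dense in $j(\pi)$, and this exponent is optimal for every $d$. We also prove that $\{\pi\}$ is a set of spectral synthesis if and only if its orbit is a set of spectral synthesis in the Euclidean sense. For complex groups this happens exactly when the orbit is flat.
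\end{abstract}

\maketitle

\section{Introduction}

Let $G=\exp\g$ be a connected, simply connected nilpotent Lie group of step at most $s$, where $s\ge2$. Let $\pi\in\widehat G$, and let $\Oc\subset\g^*$ be its coadjoint orbit, of dimension $2d$. The closed two-sided ideals of $L^1(G)$ with hull $\{\pi\}$ are called primary. The largest of them is $\ker\pi$, and there is a smallest one, $j(\pi)$ (see \cite{Lu80}). We call $\pi$ \emph{spectral} if the two coincide. Ludwig proved in \cite{Lu83b} that $(\ker\pi)^n\subset j(\pi)$ for some $n$. The least such $n$ is denoted by $N_\pi$.

Flat orbits give spectral points \cite{HL81}; their primary ideals in weighted algebras are described in \cite{LMP13}. In step $3$, the primary ideals correspond to the translation invariant spaces of polynomials dominated by an explicit weight \cite{Lu83a}. For arbitrary $G$, Belti\c t\u a and Ludwig proved in \cite[Thm.~2.11]{BL} that for some finite dimensional, two-sided invariant space $\Pc_0$ of polynomials on $G$ the ideal
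\begin{equation}\label{BLideal}
J_{\pi,0}=\{f\in\Sc(G)\mid qf\in\ker\pi\text{ for all }q\in\Pc_0\}
\end{equation}
is dense in $j(\pi)$. From this they derived a parametrization of the primary ideals by certain subspaces of $\Pc_0$. Their space $\Pc_0$ comes out of a recursion that starts from the unknown number $N_\pi$. They leave open the problem of making the description explicit in step $\ge4$ and of relating it to the geometry of $\Oc$.

In this paper we first obtain an explicit and sharp form of their theorem. If $\pi$ is induced from a character $\chi$ of a Vergne polarization $P$, then $j(\pi)$ is the closure of the space of Schwartz functions $f$ such that
$$
\int_P f(xpy)q(p)\chi(p)\,dp=0
$$
for all $x,y\in G$ and all polynomials $q$ on $P$ of weighted degree at most $d^2/2$ (Theorem~\ref{main}). This gives a concrete space $\Pc_0$ (Corollary~\ref{P0}). The same method gives
\begin{equation}\label{bound}
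N_\pi\le1+\Big\lfloor\frac d2\min(d,s-2)\Big\rfloor
\end{equation}
(Theorem~\ref{index}). In particular, $N_\pi$ is bounded in terms of $\dim\Oc$ alone, and all two-dimensional orbits give spectral points. The value $1+\lfloor d^2/2\rfloor$ is attained for every $d$, and for each fixed $s$ the coefficient $(s-2)/2$ of $d$ is best possible.

We then show that \emph{$\pi$ is spectral if and only if $\Oc$ is a set of spectral synthesis for the commutative algebra $L^1(\g,+)$} (Theorem~\ref{orbit}). Both properties force $\Oc$ to vanish on $[\n,\n]$, where $\n$ is the ideal generated by the stabilizers of the points of $\Oc$. For complex groups we deduce the converse of the theorem on flat orbits (Theorem~\ref{complex}).

We do not obtain a closed formula for the whole lattice of primary ideals of an arbitrary orbit. The last example shows that the natural candidate, modelled on step $3$, is false already in step $4$.

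\subsection{Notation}
We fix $\ell\in\Oc$. For a subspace $\mathfrak v\subset\g$, let $\mathfrak v^\perp\subset\g^*$ be its annihilator and let $\mathfrak v^\ell=\{X\in\g\mid\ell([X,\mathfrak v])=0\}$. Thus $\g(\ell)=\g^\ell$ is the stabilizer of $\ell$. A subalgebra $\m$ is \emph{isotropic} if $\ell([\m,\m])=0$. In that case $\chi(\exp Y)=e^{i\ell(Y)}$ is a character of $M=\exp\m$.

An element $X\in\g$ acts on functions as a left invariant vector field. In convolutions it stands for the distribution $\frac d{dt}\delta_{\exp tX}|_{t=0}$. For $u$ in the complex enveloping algebra $\Uc(\m)$ we then have $\pi(f*u)=\pi(f)d\pi(u)$ and
\begin{equation}\label{parts}
\int_M(f*u)(xm)F(m)\,dm=\int_Mf(xm)(uF)(m)\,dm .
\end{equation}
We put $Y^\sharp=Y-i\ell(Y)$, so that $Y^\sharp(q\chi)=(Yq)\chi$ for $Y\in\m$. A product of subspaces means the linear span of the products. Finally, $\Sc_\pi=\Sc(G)\cap\ker\pi$.

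\subsection{Kirillov theory}\label{kir}
We use the following standard facts (see \cite{CG}).

An orbit of a unipotent linear action is the graph of a polynomial map in suitable linear coordinates. Hence it is closed, and for every vector not tangent to it at a given point there is a polynomial that vanishes on the orbit and has nonzero derivative along that vector. The tangent space of $\Oc$ at $\ell$ is $\g(\ell)^\perp$. If $\n$ is an ideal containing $\g(\ell)$, then $\n^\perp$ is everywhere tangent to $\Oc$, so that
\begin{equation}\label{sat}
\Oc+\n^\perp=\Oc .
\end{equation}
For any ideal $\n$, the support of $\pi|_{\exp\n}$ consists of the representations whose orbits lie in $\Oc|_\n$.

For every polarization $\p$ at $\ell$ we have $\ell+\p^\perp\subset\Oc$ and $\pi=\ind_P^G\chi$. This representation acts by left translations on functions with $\xi(gp)=\overline{\chi(p)}\xi(g)$. A polynomial cross-section realizes it on $L^2(\R^d)$. By Howe's theorem \cite{Ho77}, $f\mapsto\pi(f)$ is then a continuous map of $\Sc(G)$ \emph{onto} the space of operators with kernel in $\Sc(\R^{2d})$.

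More generally, if $\m$ is an isotropic subalgebra with $\ell+\m^\perp\subset\Oc$, then $\ind_M^G\chi$ is a multiple of $\pi$ (see \cite{CGG}). The formula for the kernel of $(\ind_M^G\chi)(f)$ then gives, for $f\in\Sc(G)$,
\begin{equation}\label{ker}
f\in\Sc_\pi\iff\int_Mf(xmy)\chi(m)\,dm=0\quad\text{for all }x,y\in G .
\end{equation}

\subsection{Ideals in $L^1(G)$}\label{ideals}
The space $\Sc_\pi$ is dense in $\ker\pi$, and $\Sc_\pi^n$ is a dense subspace of $j(\pi)$ for $n\ge N_\pi$ (see \cite{Lu83a,Lu83b}). For each polynomial $q$ on $G$ we have $q\,\Sc_\pi^n\subset\Sc_\pi$ when $n$ is large \cite[Lemma~2.3]{BL}.

A closed subset of $\widehat G$ is \emph{spectral}, or a set of spectral synthesis, if it is the hull of only one closed ideal. Let $N$ be a closed connected normal subgroup of $G$. The two theorems of Hauenschild and Ludwig \cite{HL81} read as follows for nilpotent Lie groups.
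\begin{itemize}
\item \emph{Injection theorem.} A closed subset of $\widehat{G/N}$ is spectral for $G/N$ if and only if it is spectral for $G$.
\item \emph{Projection theorem.} A closed $G$-invariant set $F\subset\widehat N$ is spectral for $N$ if and only if $\{\pi'\in\widehat G\mid\supp(\pi'|_N)\subset F\}$ is spectral for $G$.
\end{itemize}

\section{The minimal ideal}

\subsection{Moments on an isotropic subgroup}
Let $\m$ be an isotropic subalgebra and let $\hg\subset\m$ be a subspace. The main case will be $\m=\p$ and $\hg=\g(\ell)$.

\begin{definition}
A \emph{letter} is either an element of $\m$, counted with weight $1/2$, or an element of $\hg$, counted with weight $1$. The weight of a word $Y_1\cdots Y_n$ is the sum of the weights of its letters. Let $w\ge0$ be a multiple of $1/2$.

i) We denote by $\ag_w\subset\Uc(\m)$ the span of the products $Y_1^\sharp\cdots Y_n^\sharp$ of weight at least $w$.

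ii) We denote by $\Pc_{\le w}(M)$ the space of polynomials on $M$ annihilated by all words $Y_1\cdots Y_n$ of weight greater than $w$.
\end{definition}

Each $\ag_w$ is a two-sided ideal of finite codimension, and $\ag_w\ag_{w'}\subset\ag_{w+w'}$.

\begin{lemma}\label{div}
A function $f\in\Sc(G)$ lies in $\Sc(G)*\ag_{w+1/2}$ if and only if
$$
\int_Mf(xm)q(m)\chi(m)\,dm=0\quad\text{for all }x\in G,\ q\in\Pc_{\le w}(M).
$$
\end{lemma}

\begin{proof}
Necessity follows from \eqref{parts}. For the converse, identify $G$ with $\R^n\times M$ by a polynomial cross-section. Multiplication by $\chi(m)$ turns $f*Y^\sharp$ into $(f\chi)*Y$, so we may assume $\chi=1$ and $Y^\sharp=Y$.

Let $(Y_k)$ be a basis of $\m$ and fix $\phi\in C_c^\infty(M)$ with integral $1$. Put $g(x)=\int_Mf(x,m)\,dm$. Since $f-g\otimes\phi$ has integral zero over $M$, it is a sum of partial derivatives of Schwartz functions with respect to the exponential coordinates of $M$. Each of these partial derivatives has the form $\sum b_kY_k$ with polynomials $b_k$. Taking formal transposes, it also equals $\sum Y_k\circ b_k$. Hence
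$$
f=g\otimes\phi+\sum_kf_k*Y_k,\qquad f_k\in\Sc(G).
$$
We iterate this $2w+1$ times. Modulo $\Sc(G)*\ag_{w+1/2}$, we may then assume that $f=\sum_jg_j\otimes(\phi*a_j)$, where the $a_j$ represent a basis of $A=\Uc(\m)/\ag_{w+1/2}$.

Define the polynomial homomorphism $\tau\colon M\to A$ by $\tau(\exp Y)=e^Y$. We have $(a\tau)(m)=\tau(m)a$ for $a\in\Uc(\m)$, so the components of $\tau$ lie in $\Pc_{\le w}(M)$. The hypothesis gives
$$
0=\int_Mf(x,m)\tau(m)\,dm=\Big(\int_M\phi\tau\Big)\sum_jg_j(x)a_j .
$$
The first factor is $1$ plus a nilpotent element. Therefore all $g_j$ vanish.
\end{proof}

Let $\m_w$ be the span of the iterated brackets of letters with total weight at least $w$. Then $[\m_w,\m_{w'}]\subset\m_{w+w'}$. Choose a complement of $\m_{w+1/2}$ in each $\m_w$, and let $\delta_t$, $t\ge1$, be the linear map of $\m$ that equals $t^w$ on that complement. Fix an even function $0\le\phi\in C_c^\infty(\m)$ with integral $1$, and set
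$$
\phi_t(\exp Y)=\frac{\phi(\delta_t^{-1}Y)}{\det\delta_t},\qquad \nu_t=\phi_t\,\overline\chi\,dm .
$$
Thus $\nu_t$ is a self-adjoint measure of norm $1$.

\begin{lemma}\label{small}
If $a\in\ag_w$, then $\|a*\nu_t\|=O(t^{-w})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $Y_1^\sharp*\dots*Y_n^\sharp*\nu_t=(Y_1*\dots*Y_n*\phi_t)\overline\chi\,dm$. The brackets $[Y,Y']_t=\delta_t^{-1}[\delta_tY,\delta_tY']$ are bounded for $t\ge1$, and so are the vectors $t^v\delta_t^{-1}Y$ for a letter $Y$ of weight $v$. Hence, in the coordinates $\delta_t^{-1}\log$, left convolution by $t^vY$ is a vector field whose coefficients stay in a bounded set of polynomials of bounded degree. A fixed product of such fields, applied to $\phi$, has bounded $L^1$-norm.
\end{proof}

The next statement plays the role of the classical Beurling--Pollard argument.

\begin{proposition}\label{crit}
Assume that for some $\xi\in\Sc(\R^d)$ and $c>0$,
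\begin{equation}\label{lower}
\|\pi(\nu_t)\xi\|^2\ge c\,t^{-\kappa}\qquad(t\ge1).
\end{equation}
If $w>\kappa$, then every ideal $J$ of $\Sc(G)$ contained in $\Sc(G)*\ag_w$ is contained in $j(\pi)$.
\end{proposition}

\begin{proof}
Otherwise there is a $\varphi\in L^\infty(G)$ that annihilates $j(\pi)$ but not $J$. There is a largest $n\ge0$ such that $\varphi$ does not annihilate $J*\Sc_\pi^n$, where for $n=0$ we mean $J$. Take $f$ in this space with $\langle\varphi,f\rangle\ne0$. Then $g\mapsto\langle\varphi,f*g\rangle$ is a nonzero continuous functional on $\Sc(G)$ that vanishes on $\Sc_\pi$.

By Howe's theorem and the open mapping theorem, $\langle\varphi,f*g\rangle=\Psi(\pi(g))$ for a nonzero continuous functional $\Psi$ on $\Sc(\R^{2d})$. There are Schwartz vectors $\eta,\eta'$ with $\Psi((\cdot\mid\eta')\eta)=1$. Choose $\alpha,\beta\in\Sc(G)$ with $\pi(\alpha)=(\cdot\mid\xi)\eta$ and $\pi(\beta)=(\cdot\mid\eta')\xi$. Then
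$$
\|\pi(\nu_t)\xi\|^2=\langle\varphi,f*\alpha*\nu_t*\nu_t*\beta\rangle
\le\|\varphi\|_\infty\|f*\alpha*\nu_t\|_1\|\beta\|_1 .
$$
Since $f*\alpha\in J\subset\Sc(G)*\ag_w$, the right side is $O(t^{-w})$ by Lemma~\ref{small}. This contradicts \eqref{lower}.
\end{proof}

\subsection{A lower bound for the averages}
Let $\p$ be a polarization at $\ell$ containing $\m$. Consider a chain of subalgebras
\begin{equation}\label{chain}
\p=\q_0\subset\q_1\subset\dots\subset\q_r=\g,\qquad[\q_j,\q_j]\subset\q_{j-1},\qquad d_j=\dim\q_j/\q_{j-1}.
\end{equation}
Since $\g$ is nilpotent, there is always such a chain with $r=d$ and all $d_j=1$.

Write $\q_j=\xg_j\oplus\q_{j-1}$. For $x=x_1+\dots+x_r$ with $x_j\in\xg_j$, put $\sigma(x)=\exp x_r\cdots\exp x_1$. We realize $\pi$ on $L^2(\bigoplus\xg_j)=L^2(\R^d)$ by sending $\xi$ to the function $e^{i\ell(x)}\xi(\sigma(x))$. For $Y\in\p$ we then have
$$
d\pi(Y^\sharp)=\sum_{j=1}^ra_{Y,j}(x)\cdot\nabla_{x_j}+iV_Y(x),
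$$
with real polynomial coefficients. They have the following properties.
\begin{itemize}
\item[(a)] $a_{Y,j}(0)=0$ and $V_Y(0)=0$.
\item[(b)] $a_{Y,j}$ depends only on $x_{j+1},\dots,x_r$.
\item[(c)] If $Y\in\g(\ell)$, then $V_Y(x)=O(|x|^2)$ at $0$.
\end{itemize}
Property (a) holds because $(\pi(p)\xi)(e)=\chi(p)\xi(e)$ for $p\in P$.

For (b), write $g\exp x_r\cdots\exp x_{j+1}=\exp x_r'\cdots\exp x_{j+1}'\,g'$ with $g'\in\exp\q_j$. Since $\q_j/\q_{j-1}$ is abelian, $g$ translates the coordinate $x_j$ by the class of $\log g'$. This class does not depend on $x_1,\dots,x_j$.

For (c), let $h\in\exp\g(\ell)$ and write $h\sigma(x)=\sigma(x')p'h$ with $p'\in P$. Then $x'+\log p'=\Ad(h)x+O(|x|^2)$. The operator $\chi(h)\pi(h^{-1})$ substitutes $x'$ for $x$ and multiplies by $e^{i\ell(x-x'-\log p')}$. The exponent is $O(|x|^2)$ because $h$ fixes $\ell$.

\begin{lemma}\label{box}
Let $\theta\in\{1/2,1\}$, and give the coordinates of $x_j$ the degree $j-\theta$. Assume that for every letter $Y$ of weight $v$ all monomials of $V_Y$ have degree at least $v$. If $\supp\phi$ is a small enough neighbourhood of $0$, then \eqref{lower} holds for some $\xi\in C_c^\infty(\R^d)$ with $\kappa=\sum_j(j-\theta)d_j$.
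\end{lemma}

\begin{proof}
Substitute $x_j=t^{\theta-j}y_j$. By (a) and (b), the monomials of $a_{Y,j}$ have degree at least $j+1-\theta$. So for a letter $Y$ of weight $v$, the coefficients of $t^vd\pi(Y^\sharp)$ in the new variables are polynomials in $y$ and $t^{-1/2}$. This property passes to commutators, and $[Y^\sharp,Y'^\sharp]=[Y,Y']^\sharp$ for $Y,Y'\in\m$. Hence the coefficients of $d\pi((\delta_tY)^\sharp)$ are bounded by $C|Y|$ on $\{|y|\le2\}$, uniformly in $t\ge1$ and $Y\in\m$.

Let $m=\exp\delta_tY$. The operator $\overline{\chi(m)}\pi(m)$ is the exponential of this first order operator. It composes a function with the time one flow of the vector field part, and multiplies it by $e^{iS}$, where $S$ is the integral of $V_{\delta_tY}$ along the trajectory. If $|Y|$ is small enough, independently of $t$, the trajectories starting in $\{|y|\le1\}$ stay in $\{|y|\le2\}$ and have $|S|\le1$.

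Take $\xi\in C_c^\infty(\R^d)$ equal to $1$ for $|x|\le2$. Since $|x|\le|y|$, averaging over $Y$ gives $\re\pi(\nu_t)\xi\ge\cos1$ on $\{|y|\le1\}$. The measure of this set in the variable $x$ is a constant times $t^{-\kappa}$.
\end{proof}

\subsection{An explicit dense subspace of $j(\pi)$}
Let $(\g_j)$ be a complete flag of ideals of $\g$, with $\dim\g_j=j$, and let
$$
\p=\sum_j\g_j\cap\g_j^\ell
$$
be the associated Vergne polarization. In this subsection $\m=\p$ and $\hg=\g(\ell)$.

\begin{lemma}\label{one}
We have $\Sc_\pi^n\subset\Sc(G)*\ag_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The case $n=1$ implies $\Sc_\pi^n\subset\Sc_\pi^{n-1}*\ag_1$ for $n\ge2$, so it suffices to treat that case. The space $\Pc_{\le1/2}(P)$ is spanned by $1$ and the functions $\lambda\circ\log$, where $\lambda\in\p^*$ vanishes on $\g(\ell)+[\p,\p]$. By Lemma~\ref{div} and \eqref{ker}, we have to show that
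\begin{equation}\label{mom}
\int_Pf(xp)\lambda(\log p)\chi(p)\,dp=0\qquad(f\in\Sc_\pi,\ x\in G).
\end{equation}

Since $\lambda$ vanishes on $\g(\ell)$, there is an $X\in\g$ with $\lambda=\ell([X,\cdot])|_\p$. We claim that $X$ normalizes $\p$. The form $B(Y,Y')=\ell([[X,Y],Y'])$ on $\p$ is symmetric, because $B(Y,Y')-B(Y',Y)=\lambda([Y,Y'])=0$. If $Y\in\g_j\cap\g_j^\ell$ and $Y'\in\g_k\cap\g_k^\ell$ with $j\le k$, then $[X,Y]\in\g_k$, so $B(Y,Y')=0$. By symmetry $B=0$, that is, $[X,\p]\subset\p^\ell=\p$.

Put $g_t=\exp tX$. By \eqref{ker},
$$
0=\int_Pf(xg_t^{-1}pg_t)\chi(p)\,dp=\int_Pf(xp)\chi(g_tpg_t^{-1})\,dp .
$$
Differentiation at $t=0$ gives \eqref{mom}.
\end{proof}

\begin{definition}
Let $J_w$ be the ideal of all $f\in\Sc(G)$ such that
$$
\int_Pf(xpy)q(p)\chi(p)\,dp=0\quad\text{for all }x,y\in G,\ q\in\Pc_{\le w}(P).
$$
\end{definition}

\begin{theorem}\label{main}
Let $\p$ be a Vergne polarization at $\ell$. For any chain \eqref{chain} put $\kappa=\sum_j(j-\frac12)d_j$. Then
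$$
\Sc_\pi^{\lfloor\kappa\rfloor+1}\subset J_\kappa\subset j(\pi),
$$
and both subspaces are dense in $j(\pi)$. In particular $N_\pi\le\lfloor\kappa\rfloor+1$. One can always take $\kappa=d^2/2$.
\end{theorem}

\begin{proof}
The powers of $\Sc_\pi$ are translation invariant, so Lemmas~\ref{one} and~\ref{div} give
\begin{equation}\label{incl}
\Sc_\pi^{\lfloor w\rfloor+1}\subset J_w\subset\Sc(G)*\ag_{w+1/2}\quad\text{for every }w .
\end{equation}
By (a) and (c), Lemma~\ref{box} applies with $\theta=1/2$. Proposition~\ref{crit} now shows that $J_\kappa\subset j(\pi)$. The density and the bound on $N_\pi$ follow from Subsection~\ref{ideals}. A chain with all $d_j=1$ has $\kappa=\sum_{j=1}^d(j-\frac12)=d^2/2$.
\end{proof}

\begin{corollary}\label{P0}
Let $\Pc_0$ be a finite dimensional, two-sided invariant space of polynomials on $G$ whose restriction to $P$ contains $\Pc_{\le\kappa}(P)$. Then the ideal \eqref{BLideal} is a dense subspace of $j(\pi)$. This holds, for all orbits of dimension at most $2d$ at once, if $\Pc_0$ is spanned by the translates of the polynomials of degree at most $d^2$ in exponential coordinates.
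\end{corollary}

\begin{proof}
Let $f\in J_{\pi,0}$ and $q\in\Pc_0$. Applying \eqref{ker} to $g\mapsto q(x^{-1}gy^{-1})f(g)$, we see that $f\in J_\kappa$. Moreover $J_{\pi,0}$ contains a power of $\Sc_\pi$, so it is dense in $j(\pi)$. An element of $\Pc_{\le\kappa}(P)$ is annihilated by $Y^{2\kappa+1}$ for all $Y\in\p$. It therefore has degree at most $2\kappa$ in exponential coordinates, which proves the last assertion.
\end{proof}

\subsection{Dependence on the step}

\begin{theorem}\label{index}
If $G$ has step at most $s$ and $\dim\Oc=2d$, then
$$
N_\pi\le1+\Big\lfloor\frac d2\min(d,s-2)\Big\rfloor .
$$
\end{theorem}

\begin{proof}
It remains to prove that $N_\pi-1\le d(s-2)/2$. Let $\cg_1=\g$, $\cg_{j+1}=[\g,\cg_j]$, and $r=\lfloor s/2\rfloor$. Take a flag of ideals passing through all $\cg_j$. Its Vergne polarization $\p$ contains the abelian ideal $\cg_{r+1}$. Hence $\q_j=\p+\cg_{r+1-j}$, $0\le j\le r$, is a chain as in \eqref{chain}. If $s$ is odd, then $\kappa\le(r-\frac12)d=d(s-2)/2$, and Theorem~\ref{main} applies.

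Let $s=2r$. Then $[\cg_r,\p]\subset\cg_{r+1}\subset\p$, and $(\ad X)^2=0$ for $X\in\cg_r$. Therefore
\begin{equation}\label{twist}
\chi\big(\exp(X)\,p\exp(-X)\big)=\chi(p)e^{i\ell([X,\log p])}\qquad(X\in\cg_r,\ p\in P).
\end{equation}
We now take $\hg=\m=\p\cap\cg_r^\ell$. By the Jacobi identity $\m$ contains $[\p,\p]$, and the last factor in \eqref{twist} runs through all characters of the vector group $P/M$. For $f\in\Sc_\pi$, it follows from \eqref{ker} that the function $p\mapsto\int_Mf(xpm)\chi(pm)\,dm$ on $P/M$ has Fourier transform zero, hence vanishes. Since $\Pc_{\le1/2}(M)=\C$, Lemma~\ref{div} gives $\Sc_\pi\subset\Sc(G)*\ag_1$. As before, $\Sc_\pi^n\subset\Sc(G)*\ag_n$ for all $n$.

Choose $\xg_1\subset\cg_r$. By \eqref{twist}, $(\pi(m)\xi)(\exp x_1)=\chi(m)\xi(\exp x_1)$ for $m\in M$. So for $Y\in\m$ each monomial of $V_Y$ involves some $x_j$ with $j\ge2$. Thus Lemma~\ref{box} applies with $\theta=1$ and an exponent at most $(r-1)d=d(s-2)/2$. Proposition~\ref{crit} finishes the proof.
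\end{proof}

\section{Spectral points and spectral orbits}

In this section $\n$ is the ideal generated by $\g(\ell)$. We say that $\Oc$ is spectral if it is spectral for the vector group $(\g,+)$. To disprove this property we use transversal derivatives, as in Schwartz's classical example \cite{Sch}.

\begin{lemma}\label{schwartz}
Let $\gamma\colon\R^2\to\Oc$ and $v\colon\R^2\to\g^*$ be smooth, with $\gamma(0)=\ell$ and $v(0)\notin\g(\ell)^\perp$. Assume that for every $\phi\in C_c^\infty(\R^2)$ the function
\begin{equation}\label{osc}
W\mapsto\int\langle v(z),W\rangle e^{i\langle\gamma(z),W\rangle}\phi(z)\,dz
\end{equation}
is bounded on $\g$. Then $\Oc$ is not spectral.
\end{lemma}

\begin{proof}
The distribution $S(F)=\int(\partial_{v(z)}F)(\gamma(z))\phi(z)\,dz$ is supported in $\Oc$ and has a bounded Fourier transform. If $\Oc$ were spectral, $S$ would annihilate every $F\in C_c^\infty(\g^*)$ vanishing on $\Oc$. But there is such an $F$ with $\partial_{v(0)}F(\ell)\ne0$, and then $S(F)\ne0$ when $\phi$ is close to the Dirac measure.
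\end{proof}

\subsection{An algebraic obstruction}

\begin{lemma}\label{data}
Assume that $\n$ is not isotropic. Then there are an isotropic subalgebra $\m\supset\g(\ell)$, a vector $X\in\g$ and a form $b\in\m^\perp$ with the following properties, where $\lambda=b([X,\cdot])|_\m$.
\begin{itemize}
\item[i)] $\ell+\m^\perp\subset\Oc$ and $[\m,[\m,X]]\subset\m$.
\item[ii)] $\lambda$ vanishes on $[\m,\m]$ but not on $\g(\ell)$.
\item[iii)] The distribution $T(f)=\int_Mf(m)\lambda(\log m)\chi(m)\,dm$ does not vanish on $\Sc_\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with Kirillov's reduction, which produces subalgebras $\g=\kg_0\supset\dots\supset\kg_d$ with $\operatorname{codim}\kg_j=j$ and $\kg_j^\ell\subset\kg_j$. Given $\kg_j$, let $\bg_j$ be its largest ideal contained in $\kg_j^\ell$. If $j<d$, choose $Y_j\in\kg_j\setminus\bg_j$ with $[\kg_j,Y_j]\subset\bg_j$. By maximality of $\bg_j$ there is an $X_j\in\kg_j$ with $\ell([X_j,Y_j])=1$. Then
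$$
\kg_{j+1}=\{W\in\kg_j\mid\ell([W,Y_j])=0\}
$$
is an ideal of codimension one in $\kg_j$, and $\kg_{j+1}^\ell=\kg_j^\ell+\R Y_j\subset\kg_{j+1}$. The ideal $\bg_j'=\bg_j+\R Y_j$ of $\kg_j$ lies in $\bg_{j+1}$. By induction it contains $Y_0,\dots,Y_j$, so that
\begin{equation}\label{radical}
\kg_{j+1}^\ell=\g(\ell)+\bg_j' .
\end{equation}
The last algebra $\p=\kg_d$ is a polarization.

Let $\n_j$ be the ideal of $\kg_j$ generated by $\kg_j^\ell$. Thus $\n_0=\n$ and $\n_d=\p$. If $\n_{j+1}$ is an ideal of $\kg_j$, then $\n_j\subset\n_{j+1}$. Since $\n\not\subset\p$, there is a largest $j$ for which $\n_{j+1}$ is not an ideal of $\kg_j$. We fix this $j$ and put
$$
\m=\n_{j+1}\subset\p,\qquad\kg=\kg_{j+1},\qquad X=X_j .
$$
By the Jacobi identity, $\{W\in\m\mid[X,W]\in\m\}$ is an ideal of $\kg$. It contains $\bg_j'$ and differs from $\m$, so by \eqref{radical} it does not contain $\g(\ell)$. We can therefore choose $b\in\m^\perp$ so that $\lambda$ does not vanish on $\g(\ell)$. Note that $\lambda(Y_k)=0$ for $k\le j$.

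We have $[\m,[\m,X]]\subset[\m,\kg]\subset\m$, and hence $\lambda([\m,\m])=0$. Let $\ell'\in\ell+\m^\perp$. By \eqref{sat} for the group $K=\exp\kg$, some $K$-conjugate of $\ell'$ agrees with $\ell$ on $\kg$, and so lies in $\ell+\p^\perp\subset\Oc$. This proves i) and ii).

For iii), put $\pi_k=\ind_P^{\exp\kg_k}\chi$. The orbit $\Omega$ of $\ell|_\m$ under $K$ consists of forms vanishing on $[\m,\m]$. Its tangent vectors at $\ell|_\m$ vanish on $\g(\ell)$, so $\lambda$ is not one of them. Take a polynomial $F$ on $\m^*$ with $F|_\Omega=0$ and $\partial_\lambda F(\ell|_\m)=1$. Choose $u\in\Uc(\m)$ with $u\chi_\mu=F(\mu)\chi_\mu$ for every character $\chi_\mu=e^{i\mu\circ\log}$ of $M$. In $\pi_{j+1}$ the normal subgroup $M$ acts by multiplication by the characters $\chi_\mu$, $\mu\in\Omega$. Hence $d\pi_{j+1}(u)=0$. Differentiating $u\chi_\mu=F(\mu)\chi_\mu$ along $\lambda$ gives
\begin{equation}\label{u}
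u\big((\lambda\circ\log)\chi\big)=-i\chi .
\end{equation}

We lift $u$ to $\ker d\pi$ by a standard device (compare \cite[\S4.7]{Di}). Put $u_{j+1}=u$, and for $k=j,\dots,0$ define the finite sum
$$
u_k=\sum_{n\ge0}\frac1{n!}\big((\ad X_k)^nu_{k+1}\big)(iY_k^\sharp)^n\in\Uc(\kg_{k+1}).
$$
Realize $\pi_k$ as induced from $\pi_{k+1}$, on functions of $t\in\R$. An element $a\in\Uc(\kg_{k+1})$ acts at the point $t$ by $d\pi_{k+1}(e^{-t\ad X_k}a)$. The ideal $\bg_k'$ acts in $\pi_{k+1}$ by the scalars $i\ell$, and $\ell(e^{-t\ad X_k}Y_k)=\ell(Y_k)-t$. So $iY_k^\sharp$ acts as multiplication by $t$, and $u_k$ acts by
$$
d\pi_{k+1}(e^{-t\ad X_k}e^{t\ad X_k}u_{k+1})=d\pi_{k+1}(u_{k+1}).
$$
By induction $d\pi(u_0)=0$, so $f*u_0\in\Sc_\pi$ for all $f\in\Sc(G)$.

Finally, $u_0-u\in\sum_{k\le j}\Uc(\g)Y_k^\sharp$, and these $Y_k^\sharp$ annihilate $(\lambda\circ\log)\chi$. By \eqref{parts} and \eqref{u}, $T(f*u_0)=T(f*u)=-i\int_Mf\chi$, which is nonzero for suitable $f$.
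\end{proof}

\begin{proposition}\label{obstr}
If $\n$ is not isotropic, then neither $\pi$ nor $\Oc$ is spectral.
\end{proposition}

\begin{proof}
We use the data of Lemma~\ref{data}. A nonconstant real polynomial $h$ of one variable takes each value at most $\deg h$ times. Hence, for $\Phi\ge0$,
\begin{equation}\label{mono}
\int_\R\Phi(h(t))|h'(t)|\,dt\le\deg h\int_\R\Phi .
\end{equation}

We begin with $\Oc$. Put $b_t=b\circ e^{t\ad X}$ and
$$
\gamma(t,r)=(\ell+rb)\circ e^{t\ad X},\qquad v(t,r)=\frac{d}{dt}b_t .
$$
By i) and ii), $\gamma$ takes values in $\Oc$ and $v(0)\notin\g(\ell)^\perp$. Let $h(t)=\langle b_t,W\rangle$, a polynomial of degree less than $s$. Integrating first in $r$, we bound \eqref{osc} by $C_\phi\int|h'|(1+h^2)^{-1}dt$. By \eqref{mono} this is bounded independently of $W$, so Lemma~\ref{schwartz} applies.

We turn to $\pi$. The function $\lambda\circ\log$ is additive on $M$. Thus $T(f*f')$ is the integral, over $y$ in a cross-section for $M\backslash G$, of
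$$
\int_M\int_Mf(my)f'(y^{-1}m')\big(\lambda(\log m)+\lambda(\log m')\big)\chi(m)\chi(m')\,dm\,dm' .
$$
By i) and \eqref{ker}, $T$ vanishes on $\Sc_\pi^2$. By iii) we can choose $\alpha,\beta\in C_c^\infty(G)$ so that $f\mapsto T(\alpha*f*\beta)$ does not vanish on $\Sc_\pi$. This functional vanishes on $\Sc_\pi^2$ and is given by the function
$$
\varphi(g)=\int_G\int_M\alpha(x)\beta(g^{-1}x^{-1}m)\lambda(\log m)\chi(m)\,dm\,dx .
$$
It suffices to show that $\varphi$ is bounded, for then it annihilates $j(\pi)$ but not $\ker\pi$.

Identify $M\backslash G$ with $\R^n$ by Malcev coordinates. The right translations $R_g$ become polynomial maps of degree bounded independently of $g$. Where the integrand is nonzero, $m=xgy$ with $x\in\supp\alpha$ and $y\in\supp\beta$. Then $Mx$ and $R_g(Mx)=My^{-1}$ lie in a fixed cube $Q$.

The differential of $R_m=R_y\circ R_g\circ R_x$ at the base point is $\Ad(m^{-1})$ acting on $\g/\m$. By i), $b(\Ad(m^{-1})X)=b(X)+\lambda(\log m)$. Since $x$ and $y$ stay in compact sets,
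$$
|\lambda(\log m)|\le C\big(1+\|dR_g(Mx)\|\big).
$$
The integrals of $|\alpha|$ and $|\beta|$ over cosets of $M$ are uniformly bounded. Hence
$$
|\varphi(g)|\le C\int_{Q\cap R_g^{-1}(Q)}\big(1+\|dR_g(z)\|\big)\,dz .
$$
Each entry of $dR_g$ is a partial derivative of a component of $R_g$, and that component stays in a fixed interval on the domain of integration. We apply \eqref{mono} in the corresponding variable and integrate over the others. This gives a bound independent of $g$.
\end{proof}

\subsection{The orbit criterion}

\begin{theorem}\label{orbit}
The following assertions are equivalent.
\begin{itemize}
\item[i)] The point $\pi$ is spectral for $L^1(G)$.
\item[ii)] The orbit $\Oc$ is spectral for $L^1(\g,+)$.
\item[iii)] We have $\ell([\n,\n])=0$, and $\Oc|_\n$ is spectral for the vector group $\n/[\n,\n]$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\n$ is not isotropic, all three assertions are false by Proposition~\ref{obstr}. Otherwise $\Oc$ vanishes on the ideal $[\n,\n]$, so $F=\Oc|_\n$ is a closed $G$-invariant set of characters of $N=\exp\n$. By \eqref{sat}, the inverse image of $F$ in $\g^*$ is $\Oc$. By Subsection~\ref{kir}, $\pi$ is then the only point of $\widehat G$ whose restriction to $N$ is supported in $F$.

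The projection theorem shows that $\pi$ is spectral if and only if $F$ is spectral for $N$. By the injection theorem, this holds if and only if $F$ is spectral for $N/[N,N]\cong\n/[\n,\n]$. So i) and iii) are equivalent. The same two theorems, applied to the vector groups $\g\supset\n\supset[\n,\n]$, give the equivalence of ii) and iii).
\end{proof}

\subsection{Complex groups}
Recall that $\Oc$ is flat, that is, an affine subspace, exactly when $\g(\ell)$ is an ideal.

\begin{theorem}\label{complex}
If $G$ is a complex nilpotent Lie group, then $\pi$ is spectral if and only if $\Oc$ is flat.
\end{theorem}

\begin{proof}
If $\Oc$ is flat, then $\n=\g(\ell)$ is isotropic and $\Oc|_\n$ is a point, so Theorem~\ref{orbit} applies.

Otherwise there is a $D\in\g(\ell)$ for which the symmetric form $\ell([X,[X',D]])$ is nonzero. Choose $X$ with $\ell([X,[X,D]])\ne0$. For $z=x+iy\in\C$ put $\gamma(z)=\ell\circ e^{\ad(zX)}$ and $v=\partial_x^2\gamma$. Then $v(0)\notin\g(\ell)^\perp$. Since $\ell$ is the real part of a complex linear form, $\langle\gamma(z),W\rangle=\re h(z)$ and $\langle v(z),W\rangle=\re h''(z)$ for a holomorphic polynomial $h$ of degree less than $s$. By Lemma~\ref{schwartz}, Theorem~\ref{orbit} and complex conjugation, it suffices to bound
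$$
\int_\C h''E\phi,\qquad E=e^{i\re h},
$$
uniformly over all such polynomials $h$, for each fixed $\phi\in C_c^\infty(\C)$.

We may assume $\deg h\ge2$. Let $z_k$ be the zeros of $h'$, with multiplicity, and let $\partial=\partial/\partial z$. Then $h''=h'\sum_k(z-z_k)^{-1}$ and $\partial E=\frac i2h'E$. Integration by parts gives
$$
\frac i2\int h''E\phi=\sum_k\Big(\mathrm{p.v.}\!\int\frac{E\phi}{(z-z_k)^2}-\int\frac{E\,\partial\phi}{z-z_k}\Big).
$$
The last integral is bounded uniformly in $z_k$. In the principal value we may replace $\phi$ by $\phi(z_k)$ times the indicator function of $\{|z-z_k|<1\}$, with a uniformly bounded error. It remains to use Stein's estimate for oscillatory singular integrals \cite{St}: for a real polynomial $S$ on $\R^2$, the integral $\mathrm{p.v.}\int_{|z|<1}e^{iS(z)}z^{-2}\,dx\,dy$ is bounded by a constant depending only on $\deg S$.
\end{proof}

\section{Examples}

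\subsubsection*{1. Optimality of the bound \eqref{bound}}
Let $V=\R^{2d}$ be the standard symplectic space, $H=V\times\R$ its Heisenberg group, and $U\subset\mathrm{Sp}(V)$ a connected unipotent subgroup. The metaplectic representation extends the Schr\"odinger representation to an irreducible representation $\pi$ of $G=H\rtimes U$, whose orbit has dimension $2d$.

Let $\xi$ be the normalized Gaussian and $c(g)=(\pi(g)\xi\mid\xi)$. Moyal's identity and the covariance of the Wigner function (see \cite{Fo}) give, for $g=(v,z)u$,
$$
|c(g)|^2=C\int_Ve^{-|w|^2-|u^{-1}(w-v)|^2}dw\le C'\det(1+u^Tu)^{-1/2}.
$$
This is the analogue of the determinant weight in \cite{Lu83a}. By the Cauchy--Binet formula, $\det(1+u^Tu)$ is the sum of the squares of all minors of $u$, including the empty minor $1$.

Let $q$ be a polynomial on $U$ with $|q|^2\le C(1+|\Delta|)$ for some minor $\Delta$. Then $qc$ is bounded, and it annihilates $j(\pi)$ by Subsection~\ref{ideals}. We claim that for $D_1,\dots,D_n$ in the Lie algebra of $U$,
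\begin{equation}\label{test}
(D_1\cdots D_nq)(e)\ne0\quad\Longrightarrow\quad N_\pi>n .
\end{equation}

Indeed, put $\tilde f(u)=\int_Hf(hu)\pi(hu)\,dh$. Then $\widetilde{f*f'}=\tilde f*\tilde f'$ and $\pi(f)=\int_U\tilde f$. For $\psi\in C_c^\infty(U)$ let $f_\psi(g)=\psi(u)\beta(z)\overline{c(g)}$. If $\beta\in C_c^\infty(\R)$ is suitably normalized, the orthogonality relations give $\tilde f_\psi=\psi\cdot(\cdot\mid\xi)\xi$. Take $\psi_k=\psi*D_k$. These functions have integral zero, so $f_{\psi_k}\in\Sc_\pi$. Moreover
$$
\langle qc,f_{\psi_1}*\dots*f_{\psi_n}\rangle=\int_Uq\cdot(\psi_1*\dots*\psi_n).
$$
The right side tends to $(D_1\cdots D_nq)(e)$ as $\psi$ tends to the Dirac measure. This proves \eqref{test}.

a) Write the symplectic form as $\omega(e_j,e_k)=(-1)^j\delta_{j+k,2d+1}$. The Jordan block $A$, given by $Ae_k=e_{k-1}$ and $Ae_1=0$, lies in $\mathfrak{sp}(V)$. Let $U=\exp\R A$. The upper right $d\times d$ minor of $e^{tA}$ is
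$$
\det\Big(\frac{t^{d+k-j}}{(d+k-j)!}\Big)_{j,k=1}^d=t^{d^2}\prod_{k=0}^{d-1}\frac{k!}{(d+k)!}.
$$
So we may take $q=t^{\lfloor d^2/2\rfloor}$. By \eqref{test} and Theorem~\ref{main},
$$
N_\pi=\lfloor d^2/2\rfloor+1
$$
for this group of dimension $2d+2$. By \eqref{incl}, no $J_w$ with $w<\lfloor d^2/2\rfloor$ is contained in $j(\pi)$.

b) Fix $s\ge3$ and $a\ge1$. Let $E=E_1\oplus\dots\oplus E_{s-1}$, where $E_1$ and $E_{s-1}$ have dimension $a$ and the other summands are lines. Take $V=E\oplus E^*$, so that $d=2a+s-3$. Let $U$ consist of the maps $u\oplus(u^T)^{-1}$ such that $u-1$ raises the degree in $E$. Giving $E_k$, $E_k^*$ and the centre of $H$ the degrees $k$, $s-k$ and $s$, we see that $G$ has step at most $s$.

Let $q(u)$ be the determinant of the block $E_1\to E_{s-1}$. By Jacobi's identity, $q(u)$ is up to sign also a minor of $(u^T)^{-1}$. So $\pm q^2$ is a minor of $u\oplus(u^T)^{-1}$. The diagonal matrix units $Z_1,\dots,Z_a$ of that block satisfy $(Z_1\cdots Z_aq)(e)=1$, and each of them is a bracket of $s-2$ elements of the Lie algebra of $U$. Expanding the brackets and using \eqref{test}, we get
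$$
N_\pi-1\ge a(s-2)=\frac{s-2}2\,(d-s+3).
$$
Hence the coefficient $(s-2)/2$ in \eqref{bound} cannot be lowered for any $s$.

\subsubsection*{2. A group of step $4$}
Following \cite{BL}, let $V_\pi$ be the two-sided invariant space of polynomials $q$ on $G$ whose product with every coefficient $(\pi(\cdot)\xi\mid\eta)$ of smooth vectors is bounded. Let $K_\pi\supset j(\pi)$ be the annihilator in $L^1(G)$ of all these products. In step $3$ every primary ideal is obtained in this way from an invariant subspace of $V_\pi$ (see \cite{Lu83a} and \cite[\S5]{BL}). We show that in step $4$ one can have
$$
j(\pi)\ne K_\pi=\ker\pi .
$$

Let $N$ be the additive group of complex polynomials $h(z)$ of degree at most $3$, and let $G=N\rtimes\C$, where $\C$ acts by translations. Let $\pi$ act on $L^2(\C)$ by the translations and the multiplications by $e^{i\re h}$. It corresponds to a form with $\ell(h)=\re h(0)$. The stabilizer contains $z^2$ but not $z$, so the orbit is not flat. By Theorem~\ref{complex}, $j(\pi)\ne\ker\pi$.

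Suppose that some element of $V_\pi$ is not constant on the cosets of $N$. By translation and differentiation, $V_\pi|_N$ contains a nonzero real-linear function $N\to\C$. Conjugation by $\C$ acts unipotently on the space of these functions, so it fixes a nonzero one. That function depends only on the coefficient of $z^3$. Hence, for some $a\ne0$,
$$
\int_\C e^{it\re(az^3)}e^{-|z|^2}\,dx\,dy=O(|t|^{-1}).
$$
The image of the Gaussian measure under $\re(az^3)$ then gives mass $O(\varepsilon\log(1/\varepsilon))$ to $[-\varepsilon,\varepsilon]$. This is impossible, since the inverse image of that interval contains a disc about $0$ of area comparable to $\varepsilon^{2/3}$.

So $V_\pi$ consists of polynomials $q(w)$ in the translation variable $w\in\C$. Expanding $q(w)=q(z-(z-w))$ in the integral $\int e^{i\re h(z)}\xi(z-w)\overline{\eta(z)}\,dx\,dy$, we see that the product of $q$ with a smooth coefficient is a finite sum of coefficients of $\pi$. Therefore $K_\pi=\ker\pi$.

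\begin{thebibliography}{LMP13}

\bibitem[BL]{BL} I. Belti\c t\u a and J. Ludwig, \emph{Spectral synthesis for coadjoint orbits of nilpotent Lie groups}, arXiv:1412.6323.

\bibitem[CG]{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge Univ. Press, 1990.

\bibitem[CGG]{CGG} L. Corwin, F. P. Greenleaf and G. Gr\'elaud, \emph{Direct integral decompositions and multiplicities for induced representations of nilpotent Lie groups}, Trans. Amer. Math. Soc. \textbf{304} (1987), 549--583.

\bibitem[Di]{Di} J. Dixmier, \emph{Alg\`ebres enveloppantes}, Gauthier-Villars, 1974.

\bibitem[Fo]{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton Univ. Press, 1989.

\bibitem[HL81]{HL81} W. Hauenschild and J. Ludwig, \emph{The injection and the projection theorem for spectral sets}, Monatsh. Math. \textbf{92} (1981), 167--177.

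\bibitem[Ho77]{Ho77} R. Howe, \emph{On a connection between nilpotent groups and oscillatory integrals associated to singularities}, Pacific J. Math. \textbf{73} (1977), 329--363.

\bibitem[Lu80]{Lu80} J. Ludwig, \emph{Polynomial growth and ideals in group algebras}, Manuscripta Math. \textbf{30} (1980), 215--221.

\bibitem[Lu83a]{Lu83a} J. Ludwig, \emph{On the spectral synthesis problem for points in the dual of a nilpotent Lie group}, Ark. Mat. \textbf{21} (1983), 127--144.

\bibitem[Lu83b]{Lu83b} J. Ludwig, \emph{On primary ideals in the group algebra of a nilpotent Lie group}, Math. Ann. \textbf{262} (1983), 287--304.

\bibitem[LMP13]{LMP13} J. Ludwig, C. Molitor-Braun and D. Poguntke, \emph{Spectral synthesis for flat orbits in the dual space of weighted group algebras of nilpotent Lie groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4433--4473.

\bibitem[Sch]{Sch} L. Schwartz, \emph{Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts}, C. R. Acad. Sci. Paris \textbf{227} (1948), 424--426.

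\bibitem[St]{St} E. M. Stein, \emph{Oscillatory integrals in Fourier analysis}, in: Beijing lectures in harmonic analysis, Ann. of Math. Stud. \textbf{112}, Princeton Univ. Press, 1986, 307--355.

\end{thebibliography}

\end{document}
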